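\documentclass[reqno]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremnonum}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{theorem}{section}

\newcommand\TTmax{\mathbb{T}_{\max}}
\newcommand\RR{\mathbb{R}}
\newcommand\KK{\mathbb{K}}
\newcommand\monomial[1]{{\sf M}(#1)}
\newcommand\up{{\uparrow}}
\newcommand\down{{\downarrow}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\supp}{supp}

\title[Output-sensitive duality for monomial tropical polyhedra]{Output-sensitive duality for monomial tropical polyhedra and monomial ideals}
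\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the $m$ facets of a $d$-dimensional monomial tropical polyhedron from its $n$ vertices in time $2^{O(d^2)}(\log n)^{O(d)}\,nm$, with no genericity assumption.
Hence Alexander duality of monomial ideals is output-polynomial with an exponent that does not depend on the number of variables.
We also bound the total Betti number by $O_d(\exp\sqrt{d\ln n\ln m})$, which is optimal up to a factor $\sqrt2$ in the exponent.
The vertex-facet lattice, in contrast, can have $\Omega((n+m)^{d/2-\log_2 d})$ elements.
\end{abstract}

\maketitle

\section{Introduction}

A monomial tropical polyhedron has two finite descriptions: as a union of $n$ translated orthants, one for each vertex, and as an intersection of $m$ tropical halfspaces, one for each facet.
Passing from the first to the second is the basic case of the tropical convex hull problem~\cite{AGK}.
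The same computation yields the irreducible decomposition and the Alexander dual of a monomial ideal~\cite{MS}, and the search region of a multicriteria optimisation problem~\cite{DKLV,JL}.

Loho and Smith~\cite{LS} organised the combinatorics between the two descriptions into a hierarchy of face posets.
It contains the Betti poset, the CP-order of Felsner and Kappes~\cite{FK}, the max-min poset and the vertex-facet lattice, in increasing order.
They observe that the small posets are hard to compute, and ask whether the max-min poset can be used to resolve a monomial ideal.
We ask how much of this structure, and of the cost of computing it, is controlled by the two numbers $n$ and $m$.

\smallskip

For \emph{generic} input the picture is well understood.
The Scarf complex is then the boundary of a simplicial polytope with a facet removed~\cite{BPS}, and there are efficient output-sensitive algorithms~\cite{KRSV,GZ}.
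As for classical polytopes~\cite{ABS}, the difficulty lies in degeneracy, and monomial ideals arising in algebra are usually very degenerate.
We know of two kinds of bounds for arbitrary input.
Perturbing to a generic instance gives running time about $n^{\lfloor d/2\rfloor}$ in fixed dimension~\cite{KRSV}, however small $m$ is.
The algorithm of Fredman and Khachiyan~\cite{FrKh}, extended to arbitrary exponents by Boros, Elbassioni, Gurvich, Khachiyan and Makino~\cite{BEGKM}, is output-sensitive but quasi-polynomial, with time $\operatorname{poly}(d)\,N^{o(\log N)}$ for $N=n+m$.
For methods used in practice, see~\cite{Roune,DKLV}.
Our main result takes the dimension out of the exponent of $n$ and $m$.

\begin{theoremnonum}[{Corollary~\ref{cor:main}}]
The $m$ facets of a monomial tropical polyhedron with $n$ generators in $\TTmax^d$ can be computed in time
\[
2^{O(d^2)}\,(\log n)^{O(d)}\; nm \enspace .
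\]
They can also be computed in time $(d\log n)^{O(d)}N^4$, which is polynomial in $N=n+m$ whenever $d=O(\log N/\log\log N)$.
The same holds for the irreducible components of a monomial ideal in $d$ variables.
\end{theoremnonum}

Thus the problem is fixed-parameter tractable in the dimension, in the output-sensitive sense.
To our knowledge, no bound with a dimension-independent exponent was known.
The algorithm also works when the polyhedron is given by an oracle, as in multicriteria optimisation.
It further gives the canonical exterior description of an arbitrary tropical polyhedron.

\smallskip

Next we turn to syzygies.
Bayer, Peeva and Sturmfels~\cite{BPS} bound the Betti numbers of a monomial ideal by the face numbers of a cyclic polytope, which are of order $n^{\lfloor d/2\rfloor}$.
When the number of facets is taken into account, the exponent drops to the order of $\sqrt d$.

\begin{theoremnonum}[{Theorem~\ref{thm:betti} and Proposition~\ref{prop:sharp}}]
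The total Betti number of a monomial ideal in $d$ variables with $n$ generators and $m$ irreducible components is
\[
O_d\bigl(\exp\sqrt{d\,\ln n\,\ln m}\bigr) \;\leq\; O_d\bigl(N^{\sqrt d}\bigr) \enspace .
\]
For $d=2k^2$, there are ideals whose total Betti number has order $N^{\sqrt{d/2}}$.
\end{theoremnonum}

There is no such bound for faces of classical polytopes: a join of $k$ polygons with $q$ sides has dimension $3k-1$, has $kq$ vertices and $kq$ facets, and has more than $q^k$ faces.
There is none for the geometric face posets of~\cite{LS} either.

\begin{theoremnonum}[{Theorem~\ref{thm:large}}]
For infinitely many $d$, there are monomial ideals in $d$ variables with total Betti number $O(N)$ whose CP-order, max-min poset and vertex-facet lattice have $\Omega(N^{d/2-\log_2 d})$ elements.
\end{theoremnonum}

So the main theorem cannot be obtained by traversing any of these posets, or by computing a resolution.

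\smallskip

Section~\ref{sec:grids} reduces the problem to a grid and recalls the theory of relational joins~\cite{AGM,NPRR,NRR}.
The new step in the algorithm is in Section~\ref{sec:facets}.
If some vertex or facet is still missing, then an uncovered point with the simplest binary expansion can be assembled from rounded pieces of known vertices and facets, and there are only about $nm$ such assemblies.
Section~\ref{sec:betti} treats the Betti poset and Section~\ref{sec:large} the larger posets.

\section{Grids and joins}\label{sec:grids}

\subsection{From polyhedra to grids}\label{subsec:grid}

Throughout, $d\geq2$, $\ell\geq2$ and $L=2^\ell$.
We give the grid $G=\{0,1,\dots,L\}^d$ the componentwise order, and write $\up X$ and $\down X$ for the up-set and the down-set generated by $X\subseteq G$.
The standard basis vectors are $e_j$, and $e_F=\sum_{j\in F}e_j$.
For an up-set $U\subseteq G$, let
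\[
A=\min U \enspace, \qquad B=\max\,(G\setminus U)
\]
be the sets of minimal and maximal elements.
As $U$ is an up-set,
\begin{equation}\label{eq:conflict}
\text{for all } a\in A \text{ and } b\in B \text{ there is a coordinate } l \text{ with } a_l>b_l \enspace .
\end{equation}

Let $\TTmax=\RR\cup\{-\infty\}$ and let $V\subset\TTmax^d$ be a set of $n$ points, not containing $(-\infty,\dots,-\infty)$.
The \emph{monomial tropical polyhedron} $\monomial{V}$ consists of the points that dominate some element of $V$.
Its principal facets are described by their \emph{apices}.
By~\cite[Prop.~3.1]{LS}, these are the points $c\in(\RR\cup\{\infty\})^d$ with two properties:
\begin{enumerate}
\item no $v\in V$ is smaller than $c$ in all coordinates;
\item for each $j$ with $c_j\neq\infty$, some $v\in V$ has $v_j=c_j$ and $v_k<c_k$ for all $k\neq j$.
\end{enumerate}
The at most $d$ remaining boundary facets can be read off from $V$, so by \emph{facets} we always mean the principal ones.

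In each coordinate, replace $-\infty$ by $0$ and the distinct finite values occurring in $V$ by their ranks $1,2,\dots$.
Take $\ell\geq2$ minimal with $L>n$, and let $U$ be the up-set generated by the resulting points.
Then $A$ corresponds to the vertices of $\monomial{V}$.
If $b\in B$ and $b_j<L$, then $b+e_j\in U$, so $b_j+1$ is the rank of some value $c_j$.
If $b_j=L$, put $c_j=\infty$.
Under this translation, condition (1) says that $b\notin U$, and condition (2) says that $b$ is maximal.
Hence $B$ is in bijection with the facets.

A nonzero proper monomial ideal $I\subset S=\KK[x_1,\dots,x_d]$ is turned into a monomial tropical polyhedron by replacing the exponent $0$ with $-\infty$ in its generators.
The facets then correspond to the irreducible components of $I$, see~\cite[\S5.1]{LS}.
Passing to ranks does not change the LCM-lattice.
By~\cite{GPW}, it therefore preserves the Betti numbers, up to the evident relabelling of multidegrees.

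Running times count comparisons of input coordinates and operations on words of $O(d\ell)$ bits.
Dictionaries are balanced search trees, so one access takes time polynomial in $d$ and $\ell$.

\begin{lemma}\label{lem:cover-test}
One can maintain growing sets $A',B'\subseteq G$, and test whether a given point lies in $\up A'$ or in $\down B'$, in time $\ell^{O(d)}$ per insertion or test.
\end{lemma}
\begin{proof}
A dyadic interval is a set $\{t2^k,\dots,(t+1)2^k-1\}$ with $0\leq k\leq \ell$.
Every subinterval of $\{0,\dots,L\}$ is a union of $O(\ell)$ dyadic intervals, and every integer lies in $O(\ell)$ of them.
Store each orthant as a union of $\ell^{O(d)}$ products of dyadic intervals.
To test a point, look up the $\ell^{O(d)}$ products that contain it.
\end{proof}

\subsection{Joins}

Let $J\subseteq[d]$ be non-empty, and let $E_1,\dots,E_r$ be non-empty subsets with union $J$.
Given \emph{relations} $R_e\subseteq\{0,\dots,L\}^{E_e}$, their \emph{join} is
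\[
\bigl\{z\in\{0,\dots,L\}^J \bigm| z|_{E_e}\in R_e \text{ for all } e\bigr\} \enspace .
\]
A \emph{fractional cover} is a vector $\rho\in\RR^r_{\geq0}$ with $\sum_{e:\,j\in E_e}\rho_e\geq1$ for all $j\in J$.

The next lemma is known.
Part (a) is the bound of Atserias, Grohe and Marx~\cite{AGM}.
Part (b) is the worst-case optimal join algorithm of Ngo, Porat, R\'e and Rudra~\cite{NPRR,NRR}, in a form that allows insertions~\cite{AMSJ}.
We include the short proof.

\begin{lemma}\label{lem:join}
Let $\rho$ be a fractional cover and $\Phi=\prod_e|R_e|^{\rho_e}$.
\begin{enumerate}
\item[(a)] The join has at most $\Phi$ elements.
\item[(b)] Suppose the relations start empty and reach their final values $R_e$ by insertions of single tuples.
One can report every element of the join at the moment it appears, in total time $r^{O(1)}\ell^{O(d)}\bigl(\Phi+\sum_e|R_e|\bigr)$.
The algorithm does not need to know $\rho$.
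\end{enumerate}
\end{lemma}
\begin{proof}
For an assignment $z$ of values to a subset $P\subseteq J$, let $R_e[z]$ be the set of tuples in $R_e$ that agree with $z$ on $P\cap E_e$.
Call $z$ \emph{live} if all $R_e[z]$ are non-empty.
Put $\Phi(z)=\prod_e|R_e[z]|^{\rho_e}$ if $z$ is live, and $\Phi(z)=0$ otherwise.

Let $z$ be live and $j\in J\setminus P$, and write $(z,v)$ for the extension of $z$ with value $v$ at $j$.
Let $s=\sum_{e:\,j\in E_e}\rho_e\geq1$.
For $j\in E_e$, the ratios $\theta_e(v)=|R_e[z,v]|/|R_e[z]|$ sum to one over $v$.
The weighted inequality of arithmetic and geometric means gives
\[
\frac{\Phi(z,v)}{\Phi(z)}\;\leq\;\prod_{e:\,j\in E_e}\theta_e(v)^{\rho_e/s}\;\leq\;\sum_{e:\,j\in E_e}\frac{\rho_e}{s}\,\theta_e(v) \enspace .
\]
Summing over $v$ and iterating, we obtain for every $P'$ with $P\subseteq P'\subseteq J$ that
\begin{equation}\label{eq:decomposition}
\sum_{z'\text{ extends }z\text{ to }P'}\Phi(z')\;\leq\;\Phi(z) \enspace .
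\end{equation}
The live assignments on $J$ are the elements of the join, and they have $\Phi(z')=1$.
This proves (a).

For (b), maintain all non-empty lists $R_e[z]$ and their lengths in dictionaries.
Each tuple belongs to at most $2^d$ lists.
When a tuple $t$ is inserted, run a depth-first search starting from the assignment $t$.
At a live assignment $z$, take the first unassigned $j$ and the shortest list $R_e[z]$ with $j\in E_e$.
Try once each value at $j$ that occurs in this list, and continue with the live extensions.
The search finds all elements of the current join that extend $t$.
So each element is reported when the last of its projections is inserted.

Since $s\geq1$, the shortest list has length at most $\Phi(z)$.
By~\eqref{eq:decomposition}, the search from $t$ scans at most $d\,\Phi(t)$ tuples.
The value $\Phi(t)$ can only increase if we compute it with the final relations.
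By~\eqref{eq:decomposition} again, these final values sum to at most $\Phi$ over $t\in R_e$.
Thus at most $rd\,\Phi$ tuples are scanned in total.
\end{proof}

\section{From vertices to facets}\label{sec:facets}

Fix an up-set $U\subseteq G$, and suppose we already know subsets $A'\subseteq A$ and $B'\subseteq B$.
We call the points of
\[
W=G\setminus(\up A'\cup\down B')
\]
\emph{uncovered}.
An uncovered point leads to a new element of $A$ or $B$, and $W$ is empty exactly when $A'=A$ and $B'=B$.
This reduction is standard~\cite{GK,BEGKM}.
Our task is to find an uncovered point.

\subsection{The simplest uncovered point}

For $0<v<L$, the \emph{height} $\hgt(v)$ is the exponent $k$ of the largest power of two dividing $v$.
We set $\hgt(0)=\hgt(L)=\ell$.
If $\hgt(v)=k<\ell$, put
\[
v^-=v-2^k \enspace,\qquad v^+=v+2^k \enspace .
\]
Both numbers lie in $\{0,\dots,L\}$, and both have larger height than $v$.

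For fixed $k<\ell$, the intervals $(v^-,v^+]$ with $\hgt(v)=k$ partition $(0,L]$.
Likewise, the intervals $[v^-,v^+)$ partition $[0,L)$.
Hence we can define two \emph{rounding maps}, with values of height $k$, by
\[
\mu_k(u)=v \ \text{ if } v^-<u\leq v^+ \enspace,\qquad \nu_k(u)=v \ \text{ if } v^-\leq u<v^+ \enspace .
\]
The remaining values $\mu_k(0)$ and $\nu_k(L)$ play no role, and we set them to $2^k$.

\begin{example}
For $L=8$, the number $6$ has height one, with $6^-=4$ and $6^+=8$.
The map $\mu_1$ sends $5,6,7,8$ to $6$, and $\nu_1$ sends $4,5,6,7$ to $6$.
\end{example}

\begin{lemma}\label{lem:key}
Let $x\in W$ maximise $\sum_j\hgt(x_j)$.
Put $J=\{j\mid 0<x_j<L\}$ and $k_j=\hgt(x_j)$.
There are points $a^{(j)}\in A'$ and $b^{(j)}\in B'$, for $j\in J$, such that the sets
\[
S_j=\{i\in J\mid \mu_{k_i}(a^{(j)}_i)=x_i\} \enspace,\qquad
T_j=\{i\in J\mid \nu_{k_i}(b^{(j)}_i)=x_i\}
\]
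satisfy
\begin{equation}\label{eq:tournament}
j\in S_j\cap T_j \qquad\text{and}\qquad \bigl(i\in S_j \ \text{ or } \ j\in T_i\bigr) \qquad\text{for all } i,j\in J \enspace .
\end{equation}
\end{lemma}
\begin{proof}
Let $j\in J$ and raise the coordinate $x_j$ to $x_j^+$.
The new point has larger total height, so it is covered.
It does not lie in $\down B'$, because $x$ does not.
Hence it dominates some $a^{(j)}\in A'$.
As $x$ does not dominate $a^{(j)}$, we have
\begin{equation}\label{eq:a}
x_j<a^{(j)}_j\leq x_j^+ \enspace,\qquad a^{(j)}_l\leq x_l \ \text{ for } l\neq j \enspace .
\end{equation}
In the same way, lowering $x_i$ to $x_i^-$ for $i\in J$ yields $b^{(i)}\in B'$ with
\begin{equation}\label{eq:b}
x_i^-\leq b^{(i)}_i<x_i \enspace,\qquad b^{(i)}_l\geq x_l \ \text{ for } l\neq i \enspace .
\end{equation}
In particular $j\in S_j\cap T_j$ for all $j\in J$.

Now let $i\neq j$.
By~\eqref{eq:conflict}, there is a coordinate $l$ with $a^{(j)}_l>b^{(i)}_l$.
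By~\eqref{eq:a} and~\eqref{eq:b}, it must be $i$ or $j$.
If $l=i$, then
\[
x_i^-\leq b^{(i)}_i<a^{(j)}_i\leq x_i \enspace ,
\]
so $i\in S_j$.
If $l=j$, then
\[
x_j\leq b^{(i)}_j<a^{(j)}_j\leq x_j^+ \enspace ,
\]
so $j\in T_i$.
\end{proof}

It may take many of the sets $S_j$ and $T_j$ to cover $J$.
Fractionally, one of each kind is enough.

\begin{lemma}\label{lem:fractional}
Let $J\neq\emptyset$, and let $S_j,T_j\subseteq J$ satisfy~\eqref{eq:tournament}.
There are probability vectors $\sigma,\tau\in\RR^J$ such that
\[
\sum_{j:\,i\in S_j}\sigma_j+\sum_{j:\,i\in T_j}\tau_j\;\geq\;1 \qquad\text{for all } i\in J \enspace .
\]
\end{lemma}
\begin{proof}
By the minimax theorem, it suffices to find, for each probability vector $w$ on $J$, a pair $(\sigma,\tau)$ for which the $w$-average of the left hand side is at least one.
Take $\sigma=\tau=w$.
Writing $[\,\cdot\,]$ for the indicator of a statement, and exchanging $i$ and $j$ in the second sum, the average becomes
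\[
\sum_{i,j}w_iw_j\bigl([i\in S_j]+[j\in T_i]\bigr)\;\geq\;\sum_{i,j}w_iw_j=1 \enspace . \qedhere
\]
\end{proof}

\subsection{Patterns}

We do not know the heights and the sets in Lemma~\ref{lem:key}, but there are few enough possibilities to try them all.

\begin{definition}
A \emph{pattern} consists of
\begin{itemize}
\item a set $J\subseteq[d]$, and a value in $\{0,L\}$ for each coordinate outside $J$,
\item a height $k_j\in\{0,\dots,\ell-1\}$ for each $j\in J$,
\item a list of non-empty sets with union $J$, each marked with $A$ or with $B$.
\end{itemize}
A set $E$ in the list carries the relation
\[
\bigl\{(\mu_{k_i}(a_i))_{i\in E}\bigm| a\in A'\bigr\} \qquad\text{or}\qquad \bigl\{(\nu_{k_i}(b_i))_{i\in E}\bigm| b\in B'\bigr\} \enspace ,
\]
according to its mark.
The \emph{candidates} of the pattern are the points of $G$ that have the prescribed values outside $J$, and whose restriction to $J$ lies in the join of these relations.
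If $J=\emptyset$, the only candidate is the prescribed corner of $G$.
\end{definition}

A family of patterns is \emph{complete} if, for all choices of $U$, $A'$ and $B'$ with $W\neq\emptyset$, one of its patterns has an uncovered candidate.

\begin{proposition}\label{prop:patterns}
There are two explicit complete families, depending only on $d$ and $\ell$, with the following properties.
\begin{enumerate}
\item[(i)] The first has $2^{O(d^2)}\ell^{O(d)}$ patterns.
Each list with $J\neq\emptyset$ has at most $2d$ sets, and a fractional cover of total weight one on either mark.
\item[(ii)] The second has $(d\ell)^{O(d)}$ patterns.
Each list with $J\neq\emptyset$ has $O(\log d)$ sets, and a fractional cover of total weight four.
\end{enumerate}
\end{proposition}
\begin{proof}
Both families contain the $2^d$ patterns with $J=\emptyset$.
There are $(\ell+2)^d$ ways to choose $J$, the values outside $J$ and the heights.

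For (i), take all lists consisting of sets $S_j$ marked $A$ and sets $T_j$ marked $B$, indexed by $j\in J$, that satisfy~\eqref{eq:tournament}.
There are at most $4^{d^2}$ of them.
The family is complete by Lemma~\ref{lem:key}, and Lemma~\ref{lem:fractional} provides the covers.

For (ii), put $s=\lceil8\ln(2d)\rceil$.
Take all lists of $s$ marked sets in which every element of $J$ lies in at least $s/4$ sets.
There are at most $2^{(d+1)s}=d^{O(d)}$ such lists, and the constant weight $4/s$ is a fractional cover.

To see that this family is complete, take $x$, $S_j$ and $T_j$ from Lemma~\ref{lem:key}, and $\sigma,\tau$ from Lemma~\ref{lem:fractional}.
Draw $s$ marked sets independently, choosing $S_j$ with probability $\sigma_j/2$ and $T_j$ with probability $\tau_j/2$.
A given $i\in J$ lies in each drawn set with probability at least $1/2$.
By Hoeffding's inequality, it lies in fewer than $s/4$ of them with probability at most $e^{-s/8}\leq1/(2d)$.
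So some outcome is a list of the required kind, and $x$ is a candidate of the resulting pattern.
\end{proof}

\subsection{The algorithm}

\begin{theorem}\label{thm:oracle}
Let $U\subseteq G$ be an up-set, different from $\emptyset$ and $G$, which is given by a membership oracle.
Put $n=|A|$ and $m=|B|$.
The sets $A$ and $B$ can be listed with $O(d\ell(n+m))$ oracle calls and further running time
\[
2^{O(d^2)}\ell^{O(d)}\,nm \enspace,\qquad\text{or alternatively}\qquad (d\ell)^{O(d)}(n+m)^4 \enspace .
\]
\end{theorem}
\begin{proof}
Fix one of the families from Proposition~\ref{prop:patterns}.
Start with $A'=B'=\emptyset$ and with a queue containing the corners of $G$.
While the queue is not empty, remove a point $x$ from it and proceed as follows.
\begin{enumerate}
\item If $x$ is covered, discard it.
Otherwise ask the oracle whether $x\in U$, and carry out the next two steps.
\item If $x\in U$, lower its coordinates one after another by binary search, each as far as possible within $U$.
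This gives $a\in A$ with $a\leq x$, which we add to $A'$.
If $x\notin U$, raise the coordinates in the same way to get $b\in B$ with $b\geq x$, and add it to $B'$.
\item Insert the rounded projections of the new point into the relations of all patterns, unless they are already present.
Append the new candidates reported by Lemma~\ref{lem:join}(b) to the queue.
\end{enumerate}
The point found in step (2) is new, because $x$ was uncovered.
So steps (2) and (3) are executed at most $n+m$ times, each time with $O(d\ell)$ oracle calls.

Every point is covered once it has been processed, and it remains covered.
When the queue is empty, all candidates of all patterns for the current $A'$ and $B'$ have been processed.
As the family is complete, $W$ is empty.
Hence $A'=A$ and $B'=B$.

A relation marked $A$ never has more than $n$ tuples, and a relation marked $B$ never has more than $m$.
So the quantity $\Phi$ of Lemma~\ref{lem:join} is at most $nm$ for each pattern of the first family, and at most $(n+m)^4$ for each pattern of the second.
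The time spent on one pattern is therefore $\ell^{O(d)}nm$ or $\ell^{O(d)}(n+m)^4$, respectively.
By Lemma~\ref{lem:cover-test}, this also accounts for step (1) on its candidates.
Multiplying by the number of patterns gives the claim.
\end{proof}

In a multicriteria minimisation problem with objective values in $\{0,\dots,L\}$, let $U$ be the set of points that dominate an attainable objective vector.
Then $A$ is the nondominated set, and an oracle call is a feasibility problem with an upper bound on each objective.
For explicit input we obtain our main result.

\begin{corollary}\label{cor:main}
Let $V\subset\TTmax^d$ have $n\geq4$ points, and let $\monomial{V}$ have $m\geq1$ facets.
The facets can be computed from $V$ in time $2^{O(d^2)}(\log n)^{O(d)}nm$, and also in time $(d\log n)^{O(d)}(n+m)^4$.
The same bounds hold for computing the $m$ irreducible components, and hence the Alexander dual, of a monomial ideal with $n$ generators in $d$ variables.
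\end{corollary}
\begin{proof}
Sort the coordinates and pass to the grid as in Section~\ref{subsec:grid}, so that $\ell=O(\log n)$.
After inserting the $n$ generators into the structure of Lemma~\ref{lem:cover-test}, each oracle call takes time $\ell^{O(d)}$.
Now apply Theorem~\ref{thm:oracle}.
The generators of the Alexander dual are read off from the irreducible components~\cite[Ch.~5]{MS}.
\end{proof}

Reversing the order on $G$ exchanges $A$ and $B$, so the same algorithm computes vertices from facets.

\begin{remark}
Consider an arbitrary tropical polyhedron in $\TTmax^d$, generated by $n$ points and rays.
Its homogenisation is the intersection of $d+1$ monomial tropical cones, the $i$th of which is obtained by adding all tropical unit vectors except the $i$th to the generators.
Their facets together form the canonical, possibly redundant, exterior description of~\cite{AGK} and~\cite[\S7]{LS}.
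In the $i$th cone, generators with $i$th coordinate $-\infty$ are superfluous.
Scaling the others to have $i$th coordinate zero, and deleting that coordinate, gives a monomial tropical polyhedron in $\TTmax^d$.
Hence Corollary~\ref{cor:main} computes the canonical description within the same bounds, with $m$ the total number of its inequalities.
\end{remark}

\section{The Betti poset}\label{sec:betti}

The Betti poset of a monomial ideal $I$ consists of the multidegrees of its non-zero Betti numbers.
We write $\beta(I)=\sum_{i,p}\beta_{i,p}(I)$ for the total Betti number.
To bound it, we show that the Betti poset lies in a bounded number of small joins.

\subsection{A weighted inequality for complexes with homology}

We consider simplicial complexes on a ground set $J$ whose elements need not be vertices.
A complex is \emph{acyclic} if its reduced homology over $\KK$ vanishes.
Thus the void complex is acyclic, while $\{\emptyset\}$ is not.
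For $u\in\RR^J$ and $X\subseteq J$, we write $u(X)=\sum_{j\in X}u_j$.

For unit weights, the next lemma combines two classical facts.
Complexes with homology are evasive~\cite{KSS}, and decision tree depth is at most the product of the two certificate complexities~\cite{BdW}.
Our way of handling the weights is close to the strategies for priced queries in~\cite{CFGKRS}.

\begin{lemma}\label{lem:weights}
Let $K$ be a complex on $J$ that is not acyclic, let $u,v\in\RR^J_{\geq0}$, and let $\xi,\eta\geq0$.
Suppose that $u(J\setminus F)\leq\xi$ for every facet $F$, and that $v(M)\leq\eta$ for every minimal non-face $M$.
Then
\[
\sum_{j\in J}u_jv_j\;\leq\;\xi\eta \enspace .
\]
\end{lemma}
\begin{proof}
We use induction on $|J|$, the case $J=\emptyset$ being trivial.
If $J\neq\emptyset$, then $K$ is neither void nor the full simplex.
Choose a facet $F$ and put $T=J\setminus F\neq\emptyset$.
Let $t=v_{j_0}$ be the smallest value of $v$ on $T$, and let $v'$ arise from $v$ by subtracting $t$ on $T$.
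Every minimal non-face $M$ meets $T$, so $v'(M)\leq\eta-t$.
There is at least one minimal non-face, and hence $\eta-t\geq0$.

By the long exact sequence relating $K$ to the deletion and the link of $j_0$, one of these two complexes on $J\setminus\{j_0\}$ is not acyclic.
Call it $K'$.
Each facet of $K'$ has the form $F'\setminus\{j_0\}$ for a facet $F'$ of $K$.
Each minimal non-face of $K'$ has the form $M\setminus\{j_0\}$ for a minimal non-face $M$ of $K$.
So the induction hypothesis applies to $K'$ with the weights $u,v'$ and the bounds $\xi,\eta-t$.
As $v'_{j_0}=0$, we obtain
\[
\sum_ju_jv_j\;=\;t\,u(T)+\sum_{j\neq j_0}u_jv'_j\;\leq\;t\xi+\xi(\eta-t)\;=\;\xi\eta \enspace . \qedhere
\]
\end{proof}

\subsection{The upper bound}

\begin{theorem}\label{thm:betti}
Let $I\subset\KK[x_1,\dots,x_d]$ be a nonzero proper monomial ideal with $n$ minimal generators and $m$ irreducible components.
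Put $\Lambda=\exp\sqrt{d\,\ln n\,\ln m}$.
Then
\[
\beta(I)\;\leq\;2^{2^d+2d}\,\Lambda \enspace .
\]
For fixed $d$ and $n\geq4$, the Betti poset and all multigraded Betti numbers can be computed from the generators in time $O\bigl((nm+\Lambda)(\log n)^{O(d)}\bigr)$.
\end{theorem}
\begin{proof}
Pass to the grid as in Section~\ref{subsec:grid}.
Every element $p$ of the Betti poset is a least common multiple of generators, so it is a non-zero point of $G$.
By~\cite[Theorem 1.34]{MS}, we have $\beta_{i,p}(I)=\dim\widetilde H_{i-1}(K^p;\KK)$, where
\[
K^p=\{F\subseteq\supp p\mid p-e_F\in U\}
\]
is the Koszul complex.
Fix a non-empty set $J\subseteq[d]$ and a complex $K$ on $J$ that is not acyclic.
We show that at most $\Lambda$ points $p$ have $\supp p=J$ and $K^p=K$.

Let $p$ be such a point, and let $F$ be a facet of $K$.
Some $a\in A$ satisfies $a\leq p-e_F$.
As $F$ is maximal, $a_j=p_j$ for all $j\in J\setminus F$.
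Now let $M$ be a minimal non-face.
Some $b\in B$ satisfies $b\geq p-e_M$.
For $j\in M$, the point $p-e_M+e_j$ lies in $U$, and so $b_j=p_j-1$.
Therefore $p|_J$ lies in the join of the relations
\begin{equation}\label{eq:betti-join}
\{a|_{J\setminus F}\mid a\in A\} \qquad\text{and}\qquad \{(b+e_M)|_M\mid b\in B,\ b+e_M\in G\} \enspace ,
\end{equation}
where $F$ ranges over the facets and $M$ over the minimal non-faces of $K$.
These relations have at most $n$ and at most $m$ tuples, respectively.

Consider the linear program of maximising $w(J)$ over $w\in\RR^J_{\geq0}$, subject to $w(J\setminus F)\leq\ln n$ for all $F$ and $w(M)\leq\ln m$ for all $M$.
For feasible $w$, Lemma~\ref{lem:weights} with $u=v=w$ gives $\sum_jw_j^2\leq\ln n\,\ln m$.
By the Cauchy--Schwarz inequality, $w(J)\leq\ln\Lambda$.
Linear programming duality now provides a fractional cover $\rho$ of $J$ by the sets $J\setminus F$ and $M$ with
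\[
\sum_F\rho_F\ln n+\sum_M\rho_M\ln m\;\leq\;\ln\Lambda \enspace .
\]
By Lemma~\ref{lem:join}(a), the join has at most $\Lambda$ elements.
There are at most $2^{2^d+d}$ pairs $(J,K)$, and the homology of each $K$ has total dimension at most $2^d$.
This proves the inequality.

For the algorithm, compute $B$ by Corollary~\ref{cor:main}, and list the join of~\eqref{eq:betti-join} for every pair $(J,K)$ by Lemma~\ref{lem:join}(b).
Extend each listed tuple by zeros to a point $p$.
Then determine $K^p$ by at most $2^d$ membership tests, and compute its homology.
\end{proof}

\subsection{Sharpness}

The following ideals are monomial counterparts of the products and sums of polygons used by Avis, Bremner and Seidel~\cite{ABS}.

\begin{proposition}\label{prop:sharp}
Fix $r,s\geq1$ and let $d=2rs$.
The ideals
\[
I_q=\sum_{i=1}^s\,\prod_{j=1}^r\,\langle x_{ij},y_{ij}\rangle^q
\]
satisfy $\ln\beta(I_q)\sim\sqrt{(d/2)\ln n\,\ln m}$ as $q\to\infty$.
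If $r=s$, then $\beta(I_q)$ has order $(n+m)^{\sqrt{d/2}}$.
\end{proposition}
\begin{proof}
The ideal $\langle x,y\rangle^q$ has $q+1$ generators, $q$ irreducible components and total Betti number $2q+1$.
A product of ideals in disjoint sets of variables equals their intersection, and it is minimally resolved by the tensor product of their minimal resolutions.
So each summand of $I_q$ has $(q+1)^r$ generators, $rq$ components and total Betti number $(2q+1)^r$.

The quotient by $I_q$ is the tensor product of the quotients by the summands.
Hence
\[
n=s(q+1)^r \enspace,\qquad m=(rq)^s \enspace,\qquad \beta(I_q)=\bigl((2q+1)^r+1\bigr)^s-1 \enspace .
\]
These have orders $q^r$, $q^s$ and $q^{rs}$.
\end{proof}

\begin{remark}
Suppose that an algorithm splits the exponent space recursively along coordinate hyperplanes, until each box lies inside or outside $I$.
Each split gives a short exact sequence of modules.
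A box inside $I$ gives a shifted quotient of $S$ by powers of variables, whose total Betti number is at most $2^d$.
So the algorithm creates at least $2^{-d}\beta(I)$ boxes.
By Proposition~\ref{prop:sharp}, no method of this kind achieves the bounds of Corollary~\ref{cor:main}.
\end{remark}

\section{Large face posets}\label{sec:large}

We recall the CP-order from~\cite{FK}, in the form used in~\cite[\S4.4]{LS}.
A point of $\RR^d$ lies on the boundary of $\monomial{V}$ if it dominates some vertex, but exceeds no vertex in all coordinates.
A vertex $v$ is an \emph{$i$-witness} for a boundary point $p$ if there is a boundary point $p'$ with $v\leq p\leq p'$, such that $v_i=p'_i$ and $v_k<p'_k$ for all $k\neq i$.
A boundary point with an $i$-witness for every $i$ is an element of the CP-order.
The CP-order embeds into the max-min poset and into the vertex-facet lattice~\cite[\S4.4]{LS}.

Lemma~\ref{lem:weights} fails for acyclic complexes, and Wegener's monotone address function~\cite{Wegener} is the standard example of this.
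We use it to make the CP-order large.

\begin{theorem}\label{thm:large}
Fix $h\geq1$, and put $k=\binom{2h}{h}$ and $d=2h+2k$.
For every $q\geq2$, there is a monomial ideal in $d$ variables with $\Theta(q)$ generators, $\Theta(q)$ irreducible components and total Betti number $O(q)$, whose CP-order has at least $(q-1)^k$ elements.
Moreover, $k\geq d/2-\log_2d$.
\end{theorem}
\begin{proof}
Take variables $z_1,\dots,z_{2h}$, and two further variables $x_\sigma,y_\sigma$ for each $h$-element set $\sigma\subset[2h]$.
Writing $z^\tau=\prod_{j\in\tau}z_j$, let
\begin{equation}\label{eq:address}
I=\bigl\langle z^\tau\bigm||\tau|=h+1\bigr\rangle+\sum_\sigma z^\sigma\langle x_\sigma,y_\sigma\rangle^q \enspace .
\end{equation}
This ideal has $\binom{2h}{h+1}+k(q+1)$ minimal generators.
A monomial lies outside $I$ in exactly two cases.
Either its support in the $z$-variables has fewer than $h$ elements, or this support is some $\sigma$ and its degree in $x_\sigma,y_\sigma$ is less than $q$.
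So there are $\binom{2h}{h-1}+kq$ irreducible components.

Filter $S/I$ by the support in the $z$-variables.
Up to shifts, the subquotients are the modules
\[
S/\langle z_j\mid j\notin\omega\rangle \ \text{ for } |\omega|<h \enspace,\qquad
S/\bigl(\langle z_j\mid j\notin\sigma\rangle+\langle x_\sigma,y_\sigma\rangle^q\bigr) \ \text{ for } |\sigma|=h \enspace .
\]
Each has total Betti number $O(q)$, and hence so does $I$.

For every $\sigma$, choose an integer $i_\sigma$ with $1\leq i_\sigma\leq q-1$.
Let $p$ be the point with all $z$-coordinates equal to one, and with $(x_\sigma,y_\sigma)$-coordinates $(i_\sigma,q-i_\sigma)$.
We show that $p$ belongs to the CP-order.

Fix $\sigma$, and let $E$ be the set of coordinates $x_\sigma$, $y_\sigma$ and $z_j$ with $j\in\sigma$.
The vertex $v$ corresponding to $z^\sigma x_\sigma^{i_\sigma}y_\sigma^{q-i_\sigma}$ agrees with $p$ on $E$ and equals $-\infty$ elsewhere.
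For $c\in E$, put $p'=p+\frac12e_{E\setminus\{c\}}$.
Then $v\leq p\leq p'$, and $v$ agrees with $p'$ only in the coordinate $c$.

Suppose that a vertex is smaller than $p'$ in all coordinates.
Its $z$-support is contained in $\sigma$, and it avoids $c$ if $c$ is a $z$-coordinate.
This forces it to come from $z^\sigma\langle x_\sigma,y_\sigma\rangle^q$, and forces $c$ to be $x_\sigma$ or $y_\sigma$.
Its exponents of $x_\sigma$ and $y_\sigma$ are then at most those of $v$, and one of them is smaller.
This is impossible, as they sum to $q$.

Thus $p'$ and $p$ are boundary points, and $v$ is a $c$-witness for $p$.
Every coordinate lies in $E$ for some $\sigma$, so $p$ belongs to the CP-order.
There are $(q-1)^k$ choices of $p$.
Finally, $2^h\leq k\leq d$ gives $k=d/2-h\geq d/2-\log_2d$.
\end{proof}

\begin{remark}
In these examples, a resolution with a basis element for every element of the max-min poset is very far from minimal.
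They also show that inserting the vertices one at a time can be expensive.
The second summand in~\eqref{eq:address} has at least $q^k$ irreducible components, almost all of which disappear when the first summand is added.
\end{remark}

\section{Conclusion}

In terms of the number $N$ of vertices and facets, three different exponents govern a degenerate monomial tropical polyhedron.
Converting one description into the other takes time $N^{2+o(1)}$ in every fixed dimension.
The largest Betti poset has size $N^{\Theta(\sqrt d)}$.
The geometric face posets can have size $N^{\Omega(d)}$.
We close with three points that our arguments leave undecided.

\begin{question}
Can $d$ be replaced by $d/2$ in the definition of $\Lambda$ in Theorem~\ref{thm:betti}, up to logarithmic factors in the bound?
\end{question}
By Proposition~\ref{prop:sharp}, this would be best possible.

\begin{question}
Can the irreducible decomposition of a monomial ideal be computed in time $2^{O(d)}N^{O(1)}$?
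\end{question}
For squarefree ideals, such a bound holds by exhaustive search.
Corollary~\ref{cor:main} gives $(d\log N)^{O(d)}N^4$ for arbitrary exponents.
It does not give a polynomial bound when $d$ is unrestricted, a case that includes the enumeration of minimal transversals of hypergraphs.

\begin{question}
Can the extreme points of an arbitrary tropical polyhedron, given by inequalities, be listed in time $f(d)N^{O(1)}$, where $N$ is the size of input and output?
\end{question}

\end{document}
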